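# Period doubling of all orders in the Rössler system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilczak and Zgliczyński proved, with computer assistance, that the Rössler system has two consecutive period-doubling bifurcations. We show that for $0<b\le 2/3$ every saddle periodic orbit with negative multipliers continues to its own period-doubling bifurcation. At the classical value $b=0.2$ this gives period doublings on branches through orbits of every even period, in particular of every period $2^k$. For all sufficiently small $b$ we prove that there is a complete connected cascade $1\to2\to4\to\cdots$. No genericity is assumed and no new computation is used.

## 1. Introduction

Consider
$$\dot x=-y-z,\qquad \dot y=x+by,\qquad \dot z=b+z(x-a),\tag{1}$$
with $b>0$ fixed and parameter $a>0$. Let $P_a$ be the first return map to $\{x=0,\ \dot x>0\}$.

### Known results

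For $b=0.2$, Wilczak and Zgliczyński [WZ] proved the doubling $1\to2$ at $a\approx2.832445$, the doubling $2\to4$ at $a\approx3.837358$, and the existence of a branch joining them. Their method, like the recent one of [HL], treats one bifurcation at a time.

For the same $b$ there is symbolic dynamics [Z] and a hyperbolic horseshoe [WW] at $a=5.7$, and there are orbits of all periods at $a=5.25$ [GZ]. Caby [C] recently verified generically unfolding homoclinic tangencies near $a=5.7$ and $a=4.507$. By the local theory [YA, PT], such tangencies produce cascades starting from orbits of unspecified large period. So the mere existence of infinitely many doublings at $b=0.2$ is not new. That argument gives neither doublings for prescribed orbits nor a cascade starting from period one.

General theorems on cascades [YA, F, SY] require a family of maps with control of all its periodic points, which has not been available for (1). Igra's topological results on chaos in the Rössler system [I] assume a heteroclinic knot.

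### New results

Periodic orbits are nonconstant throughout. The two multipliers of a periodic orbit satisfy $\rho_1\rho_2>0$. Put
$$D=(1+\rho_1)(1+\rho_2).$$
The orbit is a *flip saddle* if $D<0$, that is, if $\rho_1<-1<\rho_2<0$. If $D\le0$, both multipliers are negative, so the orbit has a unique local analytic continuation in $a$. A *period-doubling point* is a pair (parameter, orbit) at which $D$ vanishes and changes sign along this continuation.

An analytic arc of orbits of doubled period bifurcates from every such point. Indeed, let $G_a$ be the local return map. The index of $G_a^2$ at the fixed point of $G_a$ is the sign of $D\det(I-DG_a)$, which changes. Hence other fixed points of $G_a^2$ accumulate at the bifurcation point. They are not fixed by $G_a$, since $1$ is not a multiplier. The curve selection lemma gives the arc.

**Theorem 1.** *Let $0<b\le2/3$ and $a_*>0$. Every flip saddle of (1) at $a=a_*$ continues to an analytic branch $\Gamma_a$, $a_0\le a\le a_*$, such that $2b<a_0<a_*$ and $(a_0,\Gamma_{a_0})$ is a period-doubling point. Distinct flip saddles give distinct period-doubling points. The least period varies along the branch by at most a factor depending only on $a_*$ and $b$.*

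Let $\ell_n$ be the number of cyclic binary words of length and least period $n$ with an odd number of ones. Then $\ell_n\ge1$ and $\ell_n\sim2^{n-1}/n$.

**Theorem 2.** *Let $b=0.2$. For every $n\ge1$, at least $\lceil\ell_n/2\rceil$ orbits of $P_{5.7}$ of least period $2n$ continue analytically to period-doubling points with $0.4<a<5.7$. All these points are distinct. Their periods as orbits of the flow lie in $[n/C,Cn]$, with $C$ independent of $n$. In particular, for every $k\ge1$ a branch through an orbit of period $2^k$ undergoes period doubling.*

**Theorem 3.** *There is $b_0>0$ such that for every $0<b<b_0$ there is a continuous path $(a(t),p(t))$, $t\ge0$, of periodic points of $P_{a(t)}$ with these properties.*

1. *It starts at an attracting fixed point. The least periods along it are powers of $2$ and tend to infinity.*
2. *For every $k\ge0$ it passes through a period-doubling point, arriving along attracting orbits of period $2^k$ and leaving along orbits of period $2^{k+1}$.*
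3. *Along the whole path, $1\le\pi b\,(20a^2\log a)^{1/3}\le4$.*

Theorems 1 and 3 are proved without a computer. Theorem 2 uses the published horseshoe of [WW].

Unlike [WZ], we do not prove that the bifurcations are nondegenerate, and we do not enclose them narrowly. The constant $b_0$ is not explicit, and we do not claim that the points in Theorem 2 are joined in one cascade.

The main obstacle to Theorem 1 is that a periodic orbit of a flow can disappear through unbounded growth of its period, at a homoclinic loop or in a blue sky catastrophe. We show that in (1) the period is comparable to the *twist* of the linearized flow, a rotation number in the sense of Ruelle [R]. The twist is constant along a branch of flip saddles.

## 2. Inequalities on periodic orbits

In Sections 2–4, fix $0<b\le2/3$ and $a_*>0$, and let $0<a\le a_*$.

The plane $z=0$ is crossed only upwards, and
$$\frac{d}{dt}\Big(\frac{x^2+y^2}2+z\Big)=by^2+b-az .$$
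So every periodic orbit lies in $z>0$. There put $w=\log z$ and
$$f=b(e^{-w}-1),\qquad h=1+e^w-b^2e^{-w},\qquad g=2b\cosh w-a .$$
Primes on these functions denote $d/dw$. Set $u=\dot w=x-a+b/z$ and $v=\dot u+fu$. Then
$$\dot x=\dot u+bu/z,\qquad b\dot x+\dot y=u-g.\tag{2}$$
The variables $(w,u,v)$ are global analytic coordinates on $z>0$. Differentiating $\dot x=-y-z$ and using (2), we find that the vector field becomes
$$F=(u,\ v-fu,\ g-hu).\tag{3}$$
On a periodic orbit $w$ is nonconstant and $g$ has mean zero. Thus **periodic orbits exist only for $a>2b$.**

For $\lambda<b$ put $m=\lambda^2-b\lambda+1>0$ and
$$L_\lambda=(b-\lambda)x+y-mw,\qquad \Theta_\lambda(w)=m(\lambda w+a-be^{-w})-(b-\lambda)e^w .$$
Direct differentiation gives
$$\dot L_\lambda=\lambda L_\lambda+\Theta_\lambda(w).\tag{4}$$
The function $\Theta_\lambda$ is strictly concave and tends to $-\infty$ at both ends.

**Lemma 4.** *If $\lambda<b$ and $\lambda\neq0$, then $J=\lambda L_\lambda+\max\Theta_\lambda$ is positive on every periodic orbit.*

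*Proof.* By (4), $\dot J=\lambda(J-E)$, where $E=\max\Theta_\lambda-\Theta_\lambda(w)$ is nonnegative and not identically zero. The only periodic solution of this equation is
$$J(t)=|\lambda|\int_0^\infty e^{-|\lambda|s}E(t+s\operatorname{sgn}\lambda)\,ds>0.\qquad\square$$

From now on write $\omega=\sqrt{1-b^2/4}$ and $\sigma(t)=e^{bt/2}\sin(\omega t)/\omega$.

**Lemma 5.** *All periodic orbits with $2b<a\le a_*$ lie in one compact subset of $\{z>0\}$.*

*Proof.* We have $\ddot y-b\dot y+y=-z<0$, and $\sigma\ge0$ on $[0,\pi/\omega]$. If $y$ is maximal at $t_0$, variation of constants gives $y(t_0+\pi/\omega)\le-e^{b\pi/(2\omega)}y(t_0)$. Hence
$$\min y\le-\max y\quad\text{whenever }\max y>0.\tag{5}$$

Suppose that $M_j=\max|(x,y,w)|\to\infty$ along a sequence of periodic orbits. Let $(X,Y,W)$ be any subsequential limit of points of these orbits divided by $M_j$. By Lemma 4,
$$\lambda(bX+Y-W)+\lambda^2\big((b-\lambda)W-X\big)\ge0\qquad(\lambda<b).$$
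Letting $\lambda\to0^\pm$ gives $Y=W-bX$. Then $\lambda\to-\infty$ and $\lambda\to b$ give $W\ge0$ and $X\le0$. So $Y=|W|+b|X|$.

Applied to points realizing $M_j$, this gives $\liminf(\max y)/M_j>0$. Applied to minima of $y$, it gives $\liminf(\min y)/M_j\ge0$. This contradicts (5). $\square$

Consider the cubic
$$\chi_w(\lambda)=m(\lambda+b/z)-(b-\lambda)z=\lambda^3+f\lambda^2+h\lambda+f(1+z).$$
It equals $\Theta_\lambda'(w)$. Since $g'=-f(1+z)$, at an equilibrium it is the characteristic polynomial of $DF$.

**Lemma 6.** *For $w\neq0$, $\chi_w$ has a root $\lambda=-\theta f<b$ with $1<\theta<2$. For every $w$, it has two nonreal roots.*

*Proof.* We have $\chi_0=\lambda(\lambda^2+2-b^2)$. For $w\ne0$,
$$\frac{\chi_w(-f)}f=\frac{b^2}z>0,\qquad \frac{\chi_w(-2f)}f=-4f^2+2bf+2b^2-1-z\le\frac{9b^2}4-1-z<0 .$$
This gives the root. The first expression for $\chi_w$ forces $-b/z<\lambda<b$.

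The other two roots have product $(1+z)/\theta>1/2$ and sum $(\theta-1)f=b-b/z-\lambda$. The sum is less than $b$, and it exceeds $-b$ because $f>-b$. So these roots are nonreal. $\square$

**Lemma 7.** *On every periodic orbit,*
$$g\le2|f||\dot u|+2f^2|u|,\tag{6}$$
$$u\ge0\ \text{ and }\ g\ge0\quad\Longrightarrow\quad 2f\dot u>g.\tag{7}$$

*Proof.* Fix a point of the orbit. If $w=0$ there, then $g<0$ and there is nothing to prove. Otherwise take the number $\lambda=-\theta f$ given by Lemma 6 at this point, and hold it fixed. Then $\Theta_\lambda$ is maximal at this value of $w$. So (4) and Lemma 4 give $\dot L_\lambda>0$ at the point. By (2), there
$$\dot L_\lambda=-\lambda\dot u-\lambda(f+\lambda)u-g=\theta f\dot u-\theta(\theta-1)f^2u-g .$$
Both claims follow. $\square$

## 3. The twist is comparable to the period

Use the coordinates $(w,u,v)$, with standard basis $e_1,e_2,e_3$. Fix an open ball containing all periodic orbits with $2b<a\le a_*$. Let $\Omega_a$ be the set of points of this ball at which the implication (7) holds, where $\dot u=v-fu$. This set is open and contains all periodic orbits with parameter $a$.

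In $\Omega_a$, if $F_1=F_2=0$ then $F_3=g<0$. Hence $\mathbf t=F/|F|$ is defined on $\Omega_a$ and differs from $e_3$. On $S^2\setminus\{e_3\}$ there is a smooth unit tangent field
$$V(\mathbf t)=e_2+\frac{\mathbf t_2}{1-\mathbf t_3}(e_3-\mathbf t).$$

Along a trajectory, call $\xi$ a *normal solution* if it is a nonzero solution of $\dot\xi=-DF^{T}\xi$ orthogonal to $F$. The product $\xi\cdot F$ is constant, so orthogonality at one time suffices. Let $\tau(t)$ be a continuous angle of $\xi$ in the frame $(V,\mathbf t\times V)$.

**Proposition 8.** *There is $c>0$ such that, for $2b<a\le a_*$, every normal solution along a trajectory segment of duration $T$ in $\Omega_a$ satisfies $\Delta\tau\ge cT-4\pi$.*

*Proof.* The adjoint equation includes
$$\dot\xi_3=-\xi_2,\qquad\dot\xi_2=-\xi_1+f\xi_2+h\xi_3.\tag{8}$$
Together with $\xi\cdot F=0$, this gives for $\eta=\xi_3$ the equation
$$u\ddot\eta-v\dot\eta+g\eta=0.\tag{9}$$
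Where $u\ne0$, the pair $(\eta,\dot\eta)$ determines $\xi$. There the zeros of $\eta$ are simple and Sturm's separation theorem applies.

*Step 1: $\eta$ has at most one zero on any interval where $u>0$.*

Let $\psi(w)=g/f$ where $g>0$, and $\psi=0$ elsewhere. This function is locally Lipschitz. It is nonincreasing, because
$$\frac gf=1-z-\frac{a-2b}{b}\,\frac z{1-z}$$
decreases on each side of $z=1$. Put $S=\psi(w)/u$. Except at two instants at most,
$$\mathcal E:=\dot S+S^2-\frac vuS+\frac gu=\psi'+\frac{\psi^2-2\psi\dot u}{u^2}+\frac{g-f\psi}u .$$
If $g<0$, then $\mathcal E=g/u<0$. If $g>0$, then by (7)
$$\mathcal E=\psi'+\frac{g(g-2f\dot u)}{f^2u^2}<0 .$$

By (9), $\zeta=\dot\eta-S\eta$ satisfies $\dot\zeta=(v/u-S)\zeta-\mathcal E\eta$. Suppose $\eta$ has consecutive zeros $t_1<t_2$, and is, say, positive between them. Then $\zeta(t_1)>0$, and the equation gives $\zeta(t_2)>0$. But $\zeta(t_2)=\dot\eta(t_2)<0$, a contradiction.

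*Step 2: there is a uniform $T_0$ such that $u\eta$ vanishes somewhere on every segment of duration $T_0$.*

Otherwise there are arbitrarily long segments on which $u\eta\ne0$. On each of them, by Sturm's theorem, the third component of every normal solution has at most one zero.

On these segments $w$ is monotone and uniformly bounded. So we can choose subsegments whose durations tend to infinity and on which the variation of $w$ tends to zero. Centre them at $t=0$. A subsequence converges locally uniformly to a solution with constant $w$, that is, to an equilibrium for some $a\in[2b,a_*]$. Let $A$ be the Jacobian there.

By Lemma 6, $A^T$ has a real invariant plane belonging to nonreal eigenvalues. Two planes in $\mathbb R^3$ share a line, so on each subsegment we can choose a normal solution whose value at $0$ is a unit vector in this plane. A subsequence converges locally uniformly to a nonzero solution of $\dot\xi=-A^T\xi$ in the plane. By (8) its third component is not identically zero, so it changes sign infinitely often. This contradicts the bound of one zero.

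*Step 3: counting.*

The quantity $\Delta\tau$ is continuous in the initial point and in $\xi(0)$, and $\Omega_a$ is open. The trajectories meeting the line $u=v=0$ fill a set of measure zero, so we may assume that the segment misses this line. Then $u$ has finitely many zeros, all simple. At each of them, $\eta$ vanishes for just one line of normal solutions. So we may also assume that $u$ and $\eta$ have no common zero.

Write $\mathbf t=(\cos l\cos\phi,\cos l\sin\phi,\sin l)$ with $|l|<\pi/2$, and put
$$E_1=(-\sin\phi,\cos\phi,0),\qquad E_2=\mathbf t\times E_1=(-\sin l\cos\phi,-\sin l\sin\phi,\cos l).$$
Then $V=\cos\phi\,E_1+\sin\phi\,E_2$. Writing $\xi=|\xi|(\cos\vartheta\,E_1+\sin\vartheta\,E_2)$, we get $\Delta\tau=\Delta\vartheta-\Delta\phi$.

Let $n_0$ be the number of zeros of $u$. These are the times at which $\phi=\arg(u+i\dot u)$ lies in $\pi/2+\pi\mathbb Z$, and at each of them $\dot\phi=-1$. Hence $-\Delta\phi\ge\pi(n_0-1)$.

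Let $n_\pm$ be the number of zeros of $\eta$ with $\pm u>0$. The zeros of $\eta$ are the times at which $\vartheta\in\pi\mathbb Z$. At such a time $\dot\eta=-\xi_2$ gives $\dot\vartheta=-\cos\phi/\cos l$, which has the sign of $-u$. Hence $\Delta\vartheta\ge\pi(n_--n_+-1)$.

Step 1 gives $n_+\le n_0/2+1$. Therefore
$$\frac{\Delta\tau}\pi\ge n_0+n_--n_+-2\ge\frac{n_0+n_-+n_+}3-\frac{10}3 .$$
Finally, Step 2 gives $n_0+n_-+n_+\ge T/(2T_0)-1$. $\square$

For a periodic orbit $\Gamma$ with a period $T$, not necessarily the least, define
$$\operatorname{tw}(\Gamma,T)=\lim_{k\to\infty}\frac{\tau(kT)-\tau(0)}{k\pi}.$$
The map $\tau(0)\mapsto\tau(T)$ is a lift of an orientation-preserving circle homeomorphism. By the standard properties of rotation numbers, the limit exists, is independent of $\xi$, and is continuous along continuous families $(a,\Gamma,T)$.

The adjoint monodromy on $F^\perp$ has eigenvalues $1/\rho_1$ and $1/\rho_2$. Starting from an eigenvector, we see that **the twist is an odd integer if the multipliers over time $T$ are negative.**

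**Corollary 9.** *There is $C$ such that $T/C\le\operatorname{tw}(\Gamma,T)\le CT$ for all periodic orbits with $2b<a\le a_*$.*

*Proof.* The lower bound follows from Proposition 8. By (6) and Lemma 5, $F_3\le C'(|F_1|+|F_2|)$ on all these orbits. So $\mathbf t$ stays in a fixed compact subset of $S^2\setminus\{e_3\}$, on which $V$ has bounded derivative. Both $\mathbf t$ and $\xi/|\xi|$ move with speed at most $\|DF\|$. Thus $\dot\tau$ is uniformly bounded. $\square$

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Continue the flip saddle to a family $(\Gamma_a,T_a)$, where $T_a$ is a continuously varying period and $T_{a_*}$ is the least period. Compute multipliers over time $T_a$. Let $(a_0,a_*]$ be the maximal interval of this form on which the continuation exists with $D\le0$. There it is unique and analytic, and $2b\le a_0<a_*$.

The twist is continuous and integer-valued along the family, hence constant. By Corollary 9, $T_a$ varies by a factor of at most $C^2$. By Lemma 5 we can choose $a_j\downarrow a_0$ and $p_j\in\Gamma_{a_j}$ with $p_j\to p$ and $T_{a_j}\to T>0$. The monodromy matrices converge, and their limit has an eigenvalue $\le-1$.

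Suppose $p$ is an equilibrium, with Jacobian $A$. The velocity along $\Gamma_{a_j}$, divided by $|F(p_j)|$, is a periodic solution of the variational equation with mean zero. In the limit we obtain a nonzero $T$-periodic solution of $\dot q=Aq$ with mean zero. So $A$ has eigenvalues $\pm2\pi ik/T$ with $k\neq0$ an integer, and its third eigenvalue is real. Then the limiting monodromy $e^{AT}$ has only positive eigenvalues, a contradiction.

Thus $p$ lies on a periodic orbit with $D\le0$, and in particular $a_0>2b$. Since $1$ is not a multiplier, the implicit function theorem extends the family analytically across $a_0$. The analytic function $D(a)$ is nonpositive on $[a_0,a_*]$ and negative at $a_*$. By maximality it takes positive values arbitrarily close to $a_0$ on the left. So it changes sign at $a_0$.

Next, $T_a$ is always the least period. For $k\ge2$, the set of $a\in[a_0,a_*]$ for which $T_a/k$ is a period is closed. It is also open: the multipliers over time $T_a/k$ differ from $1$, so this shorter period continues, and by uniqueness its $k$-fold cover is our family. The set omits $a_*$, so it is empty.

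Finally, two such branches with the same endpoint coincide on $[a_0,a_*]$, by uniqueness of continuation. $\square$

**Proof of Theorem 2.** Write $P=P_{5.7}$ in the coordinates $(y,z)$, and put
$$Z=[0.028,0.034],\qquad N_0=[-8.4,-7.6]\times Z,\qquad N_1=[-5.7,-4.6]\times Z .$$
We use the following facts from [WW, Theorem 4 and its proof]; see also [KMWZ].

* $P^2$ is defined on $N_0\cup N_1$. On its maximal invariant set there, it is uniformly hyperbolic and is conjugate by itineraries to the full two-shift.
* For some $Q=\operatorname{diag}(1,-q)$ with $q>0$, the matrix $(DP^2)^TQ\,DP^2-Q$ is positive definite on $N_0\cup N_1$.
* $P^2$ sends the left edge of $N_0$ and the right edge of $N_1$ into $\{y<-8.4\}$, and the other two vertical edges into $\{y>-4.6\}$.

By the second fact, $DP^2$ maps the double cone $\{\delta y^2\ge q\,\delta z^2\}$ into itself. Moreover the periodic points of the horseshoe are saddles, with unstable direction in this cone. By the third fact and connectedness, $DP^2$ preserves the two halves of the cone on $N_0$ and interchanges them on $N_1$.

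So a word counted by $\ell_n$ gives a point of least $P^2$-period $n$ at which $DP^{2n}$ has eigenvalues $\rho_1<-1<\rho_2<0$. Such a matrix is not the square of a real matrix. The least $P$-period is therefore $2n$ rather than $n$, and the orbit is a flip saddle.

Each of these $P$-orbits consists of two $P^2$-orbits, so there are at least $\lceil\ell_n/2\rceil$ of them. Their periods in the flow are comparable to $n$, by compactness of $N_0\cup N_1$. Now apply Theorem 1. $\square$

## 5. The return map for small $b$

Now let $b\to0$ with
$$\mu=\pi b\,(20a^2\log a)^{1/3}\in[1,4],$$
so that $a\to\infty$. All estimates are uniform in $\mu$. Let
$$R_\mu(s)=s+\mu(1-e^s),\qquad \mathcal Q=[-30,2]\times[-1,1].$$
The map $R_\mu$ is the Ricker map in a logarithmic coordinate. For formal asymptotics of the Rössler system at large $a$, see [FM].

**Proposition 10.** *There is an affine coordinate $s$ on the $y$-axis, depending analytically on $a$, in which $P_a$ is defined on $\mathcal Q$ and*
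$$\|P_a(s,z)-(R_\mu(s),0)\|_{C^1(\mathcal Q)}\to0 .$$

*Proof. Step 1: choice of scale.* Let $t_m=\pi/2+o(1)$ be the maximum point of $\sigma$ on $[0,7]$. Then $\ddot\sigma(t_m)=-\sigma(t_m)$, and $\sigma(t)\le\sigma(t_m)(1-c(t-t_m)^2)$ on $[0,7]$ for a fixed $c>0$. For $K\in[2\log a,3\log a]$ put
$$\varepsilon=(K/a)^{1/3},\qquad r_0=\frac{a(1+\varepsilon^2/2)}{\sigma(t_m)},\qquad H(q)=\frac{r_0\sigma(t_m+\varepsilon q)-a}{a\varepsilon^2}.$$
The rescaled time $q$ ranges over the interval where $t=t_m+\varepsilon q\in[0,7]$. Its left endpoint is $p_0=-t_m/\varepsilon$. We have $H(q)\to(1-q^2)/2$ locally uniformly, and $H(q)\le\frac12-cq^2$.

For $p\le q$ in this interval let $\Phi(p,q)=\int_p^qH$. Double integrals below are over such pairs. We have
$$\Phi(p,q)\le(q-p)\big(\tfrac12-\tfrac c6(p^2+q^2)\big).$$
So for each fixed $C\ge 0$, outside a fixed disc,
$$K\Phi(p,q)+C(q-p)\le-(q-p)(1+p^2+q^2)\tag{10}$$
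when $b$ is small. The exponential of the right side is integrable over $p\le q$.

The limit of $\Phi$ has its unique maximum $2/3$ at $(-1,1)$. Consequently $\log\iint e^{K\Phi}=\frac23K+o(K)$, and for every fixed neighbourhood $U$ of $(-1,1)$,
$$\iint_{U^c}e^{K\Phi+C(q-p)}=o\Big(\iint e^{K\Phi}\Big).\tag{11}$$

Consider
$$\mathcal M=\varepsilon^2\iint e^{K\Phi}=\iint_{0\le t_1\le t_2\le7}\exp\Big(\int_{t_1}^{t_2}(r_0\sigma-a)\,dt\Big)\,dt_1dt_2 .$$
It satisfies $\log\mathcal M=\frac23K-\frac23\log a+o(\log a)$. So it passes from below $\pi a$ to above $\pi a$ as $K$ runs through its range. It is convex in $r_0$, so this crossing is unique and transversal.

Fix $K$ by $\mathcal M=\pi a$. Then $r_0$ and $\varepsilon$ are analytic in $a$, we have $K\sim\frac52\log a$, and
$$b\varepsilon^3\iint e^{K\Phi}=\pi ab\varepsilon=\mu/2+o(1).\tag{12}$$
Define the coordinate $s=2\varepsilon(-y-r_0)$.

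*Step 2: the spike of $z$.* Start at $(0,-r,z_0)$ with $r=r_0+s/(2\varepsilon)$. We allow complex data $|s|\le40$, $|z_0|\le2$, with real time. Let $B=\begin{pmatrix}0&-1\\1&b\end{pmatrix}$, and let $\nu$ be the complex measure $\varepsilon z(t)\,dt=\varepsilon^2z\,dq$. Variation of constants gives
$$\binom xy(t)=e^{Bt}\binom0{-r}-\frac1\varepsilon\int_0^te^{B(t-t')}\binom10\,d\nu(t').\tag{13}$$
In particular $x=r_0\sigma+\beta/\varepsilon$, where
$$\beta(t)=\frac s2\sigma(t)-\int_0^t(e^{B(t-t')})_{11}\,d\nu(t').$$
Regard $\beta$ as a function of the rescaled time. The third equation of (1) gives
$$z=z_0\,e^{K\Phi(p_0,q)+\int_{p_0}^q\beta}+b\varepsilon\int_{p_0}^qe^{K\Phi(p,q)+\int_p^q\beta}\,dp.\tag{14}$$

Work on the maximal initial subinterval of $[0,7]$ on which the total variation of $\nu$ is at most $5e^{40}$. There $|\beta|\le C$ for an absolute constant $C$. By (10), the first term of (14) has modulus at most $2e^{-t/\varepsilon}$, so it contributes $o(1)$ to the total variation.

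Let $U$ be the square centred at $(-1,1)$ with small half-side $\gamma$. By (11) and (12), the pairs $(p,q)\notin U$ also contribute $o(1)$. Hence $\nu$ has variation $o(1)$ on $q\le1-\gamma$, and $\beta=s/2+o(1)$ for $-1-\gamma\le q\le1-\gamma$. So on $U$,
$$\int_p^q\beta=s+O(\gamma)+o(1).$$
By (12), the total variation of $\nu$ is then at most $(2+o(1))e^{40+O(\gamma)}$. This is less than $4e^{40}$ for small $\gamma$ and $b$. Therefore the solution exists, and these estimates hold, on all of $[0,7]$.

Since $\gamma$ is arbitrary, $\nu$ has total mass $\frac\mu2e^s+o(1)$. Up to variation $o(1)$ it is concentrated on $|t-t_m|\le2\varepsilon$. Thus, uniformly for $t\in[6,7]$,
$$\varepsilon\Big[\binom xy(t)-e^{Bt}\binom0{-r}\Big]=-\frac\mu2e^s\binom{\sin t}{-\cos t}+o(1).\tag{15}$$
Also, by (10) and (14),
$$|z(t)|\le2e^{-t/\varepsilon}+b\varepsilon\qquad\text{for }t\in[0,1]\cup[3,7].\tag{16}$$

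*Step 3: the return.* For real data, (13) and (16) give $x=a(\sin t+o(1))$ on $[0,7]$, and $\dot x=a(\cos t+o(1))$ outside $(1,3)$. So the first return exists, at a time $t_r=2\pi+o(1)$.

Put $T=2\pi/\omega$ and $\bar s(t)=2\varepsilon(-y(t)-r_0)$. Since $e^{BT}=e^{\pi b/\omega}I$, (12) and (15) give $\varepsilon x(T)=o(1)$ and
$$\bar s(T)=s+2\varepsilon r(e^{\pi b/\omega}-1)-\mu e^s+o(1)=R_\mu(s)+o(1).$$

Let $\nabla$ denote differentiation in $(s,z_0)$. Apply Cauchy's estimates to (15) and (16) at fixed times $t=2\pi+o(1)$. On $\mathcal Q$ they give
$$\nabla(\varepsilon x)=o(1),\qquad\nabla\bar s=(1-\mu e^s,\,0)+o(1),\qquad\nabla z=o(1).$$
Hence $\nabla t_r=-\nabla x/\dot x=o(1/(a\varepsilon))=o(1)$.

Between $T$ and $t_r$ we have $|x|\le|x(T)|$, so $\dot{\bar s}=-2\varepsilon(x+by)=O(1)$ by (12). Likewise $\dot z=b+z(x-a)=O(1)$ by (12) and (16). Evaluating at $t_r$ therefore changes the above values and derivatives by $o(1)$. $\square$

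## 6. The complete cascade

The next lemma is a version for analytic families of the cascade theorems in [YA, F]. The index in its proof is that of Chow, Mallet-Paret and Yorke [CMY].

**Lemma 11.** *Let $P_a$, $a_1\le a\le a_2$, be an analytic family of embeddings of a closed rectangle into its interior, with $0<\det DP_a<1$. Suppose that the only periodic orbit of $P_{a_1}$ is a hyperbolic attracting fixed point. Suppose also that every orbit of $P_{a_2}$ whose period is a power of $2$ is a hyperbolic saddle. Then there is a path with properties 1 and 2 of Theorem 3.*

*Proof.* Since the determinant lies in $(0,1)$, an orbit has at most one multiplier of modulus one, and that multiplier is $\pm1$.

*Finiteness.* Each iterate $G$ of $P_a$ has finitely many fixed points. Indeed $DG-I\neq0$, so by analyticity the fixed set is locally a point or a regular analytic curve. If it were infinite, by compactness it would contain a circle. Then $G$ would map the enclosed disc onto itself, contradicting area contraction.

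So for each $k$ the set $\{(a,p):P_a^{2^k}(p)=p\}$ is compact and semianalytic, with finite fibres over $a$. Off a finite set of parameters, which we take to include $a_1$ and $a_2$, it is a finite disjoint union of analytic graphs, each with limits at its ends. Pass to orbits and keep those of least period $2^k$. Call the resulting arcs *edges of level $k$*, and the orbits over the exceptional parameters *vertices of level $k$*.

Only finitely many orbits of level $k$ have $D=0$. Otherwise, by semianalyticity, $D$ would vanish along an arc. Since $1$ is not a multiplier when $D=0$, compactness would let us continue this arc analytically, with $D\equiv0$, to $a=a_1$. This contradicts the hypothesis. So we may assume that all orbits with $D=0$ are vertices.

*The index.* For $G=P_a^{2^k}$ we have
$$p-G^2(p)=\Big(I+\int_0^1DG\big(G(p)+t(p-G(p))\big)\,dt\Big)\big(p-G(p)\big).\tag{17}$$
Hence points of least period $2^{k+1}$ can accumulate at a fixed point of $G$ only if $-1$ is an eigenvalue of $DG$ there. Such a point has least period exactly $2^k$, because multipliers of modulus one are real. So an edge ends either at a vertex of its own level, or at a vertex one level lower with $D=0$.

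Let $i$ denote the fixed point index. Give an edge of level $k$ the weight $i(G,p)$ if $D>0$, and weight $0$ if $D<0$. The weight is constant along the edge, and by (17) it equals $\frac12\big(i(G,p)+i(G^2,p)\big)$.

Consider a vertex of level $k$ with $a_1<a<a_2$. Take a small disc about one of its points, containing no other fixed point of $G^2$. Half the sum of the total indices of $G$ and $G^2$ in this disc is constant for nearby parameters. On each side of the vertex, this number is the total weight of the incident edges. To see this, note that a nearby orbit of level $k+1$ has two points in the disc and has $D>0$, since at the vertex
$$\det(I+(DG)^2)=|\det(I+\sqrt{-1}\,DG)|^2>0 .$$

*The path.* Direct edges of positive weight towards increasing $a$, and edges of negative weight towards decreasing $a$. Give each edge multiplicity equal to the absolute value of its weight. Then every vertex with $a_1<a<a_2$ has as many incoming as outgoing edges. At $a_1$ there is a single edge, and it is outgoing. At $a_2$ there is no incoming edge, because saddles have weight $-1$ or $0$.

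At each vertex with $a_1<a<a_2$, match incoming with outgoing edges. This can be done preserving levels unless the vertex is a period-doubling point. Indeed, if $D$ vanishes without changing sign, the two edges of the vertex's own level have equal weights and balance each other.

Start on the edge at $a_1$ and follow the matching. The walk never stops and never repeats a copy of an edge. Each level has finitely many edges, so the level tends to infinity. It changes by one at a time, and only at period-doubling points.

When the walk first passes from level $k$ to level $k+1$, it arrives along an edge with $D>0$. Near the vertex both multipliers then lie in $(-1,0)$, so these orbits attract. Choosing a point continuously on the orbits gives the path. $\square$

**Proof of Theorem 3.** For $1\le\mu\le4$ the concave map $R_\mu$ satisfies
$$R_\mu\le3-\log4<2,\qquad R_\mu(-30)>-30,\qquad R_\mu(2)\ge6-4e^2>-30 .$$
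So by Proposition 10, for small $b$, $P_a$ maps $\mathcal Q$ into its interior and $\det DP_a<1$. As a transversal first return map, it is injective, orientation preserving, and analytic in $(a,s,z)$. It remains to check the hypotheses of Lemma 11 at two values of $\mu$.

*The value $\mu=1$.* Here $R_1\le0$, and on $s<0$ the map $R_1$ is increasing with $s<R_1(s)<0$. So its iterates converge to $0$ uniformly on $[-30,2]$. Also $R_1'(0)=0$. For small $b$, therefore, $P_a$ is a contraction of a fixed small square about the origin, and a fixed iterate maps $\mathcal Q$ into this square. This gives the first hypothesis.

*A value with a critical point of period three.* Let $s_0=-\log\mu$ be the critical point and $s_j=R_\mu^j(s_0)$. Then
$$s_1=s_0+\mu-1,\qquad s_2=s_0+2\mu-1-e^{\mu-1}.$$
For $\mu=2$ we get $s_0<s_2<0$, hence $s_3>s_0$. For $\mu=4$ we get $s_3<s_0+11-e^3<s_0$. So $s_0$ has period three for some $\mu\in(2,4)$. Write $R$ for this map.

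We have $s_2<s_0<s_1$, since $R$ decreases to the right of $s_0$. The interval $[s_2,s_1]$ is invariant and every orbit enters it. The Schwarzian derivative is negative, being
$$-\frac{\mu e^s(1+\mu e^s/2)}{(1-\mu e^s)^2}.$$
By Singer's theorem [dMvS, §II.6], every cycle with multiplier of modulus at most one attracts the critical point or an endpoint of $[s_2,s_1]$. So all cycles other than the critical one are hyperbolic repelling.

Mañé's theorem [dMvS, §III.5] says that a compact forward invariant set of a $C^2$ interval map is uniformly expanding if it contains no critical point and all its cycles are hyperbolic repelling. Apply it to the complement, in $[-30,2]$, of the basin of the critical cycle. We obtain a relatively open neighbourhood $W$ of that complement and an $n$ with $|(R^n)'|>2$ on $W$.

The compact set $[-30,2]\setminus W$ is attracted uniformly to the critical cycle. So for small $b$, $P_a$ has an attracting orbit of period three whose basin contains $([-30,2]\setminus W)\times[-1,1]$. Every other periodic orbit in $\mathcal Q$ stays in $W\times[-1,1]$. There, by Proposition 10, $DP_a^n$ preserves the cone $|\delta z|\le|\delta s|$ and expands $|\delta s|$ on it by a factor of at least $3/2$. Since $P_a$ contracts area, all these orbits are hyperbolic saddles.

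Lemma 11 now gives properties 1 and 2. Property 3 holds by the choice of parameter range. $\square$
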